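\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newcommand\R{\mathbb{R}}
\newcommand\bS{\mathbb{S}}
\newcommand\cX{\mathcal{X}}
\newcommand\cN{\mathcal{N}}
\newcommand\cE{\mathcal{E}}
\newcommand\cD{\mathcal{D}}
\newcommand\cL{\mathcal{L}}
\newcommand\one{\mathbf{1}}
\newcommand\eps{\varepsilon}
\newcommand\Da{D^{\alpha}}
\newcommand\Dt{D_t^{\alpha}}
\newcommand\ip[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp thresholds in a time-fractional equation]{Sharp thresholds, expanding fronts and ground state selection in a time-fractional bistable reaction-diffusion equation}
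\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\em Keywords.} Caputo derivative, Bistable nonlinearity, Sharp threshold, Ground state, Asymptotic traveling wave, Logarithmic delay}
\thanks{{\em 2020 MSC} Primary 35R11, Secondary 35B40, 35C07, 35K57}

\begin{abstract}
We classify the long-time behavior of solutions with compactly supported initial data to a bistable reaction-diffusion equation with a Caputo time derivative, in every space dimension. For any imbalanced $C^1$ nonlinearity, a solution vanishes, approaches the set of ground states, or spreads, and the threshold between vanishing and spreading is sharp. Spreading takes place at the speed of the asymptotic traveling wave. If the derivative of the nonlinearity is H\"older continuous, a spreading solution converges uniformly to an expanding copy of this wave, with a logarithmic delay. At the threshold, the memory determines where the solution settles: for nondegenerate ground states, every limit is a critical point of the $L^2$ distance to the initial datum among its own translates. This condition does not involve the fractional order.
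\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the Cauchy problem
\begin{equation}\label{eq:problem}
 \partial_t^\alpha u=\Delta u+f(u)\quad(t>0,\ x\in\R^N),\qquad u(0,\cdot)=u_0,
\end{equation}
where $N\ge1$, $\alpha\in(0,1)$, and
\[
 \partial_t^\alpha u(t,x)=\int_0^tk(t-s)\,\partial_su(s,x)\,ds,\qquad k(t):=\frac{t^{-\alpha}}{\Gamma(1-\alpha)},
\]
is the Caputo derivative. Throughout, $f\in C^1([0,1])$ is bistable and imbalanced: for some $a\in(0,1)$,
\begin{equation}\label{ass:F}\tag{F}
\begin{gathered}
 f(0)=f(a)=f(1)=0,\qquad f'(0)<0,\qquad f'(1)<0,\\
 f<0\ \text{on }(0,a),\qquad f>0\ \text{on }(a,1),\qquad \int_0^1f(u)\,du>0 .
\end{gathered}
\end{equation}
The initial datum belongs to
\[
 \cX:=\{u_0\in L^\infty(\R^N):\ 0\le u_0\le1,\ \operatorname{supp}u_0\text{ is compact}\}.
\]
It describes a nucleus of the favored state $1$ in the background state $0$. We ask which nuclei grow, how they grow, and what happens at the critical size.

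For $\alpha=1$, these questions go back to Kanel' \cite{Kanel} and to Aronson and Weinberger \cite{AW}. On the line, Fife and McLeod \cite{FM} proved that large nuclei develop into a pair of traveling waves. In higher dimensions, the shape of the expanding front and its logarithmic delay were obtained in \cite{Jones,Uchiyama,Yagisita,Roussier,RR}. The sharpness of the threshold between extinction and propagation was proved by Zlato\v{s} \cite{Zlatos} for characteristic functions of intervals, by Du and Matano \cite{DM} for general monotone families on the line, and by Pol\'a\v{c}ik \cite{Polacik} in $\R^N$. An energy approach is due to Muratov and Zhong \cite{MZ}, and convergence to a single ground state is treated in \cite{BJP,DP}. For recent developments, including spatially nonlocal diffusion, see \cite{ADHR,Hu}.

For $\alpha<1$, Equation~\eqref{eq:problem} is used as a phase-field model with memory \cite{DYZ}. The usual traveling wave ansatz fails, and one studies instead \emph{asymptotic traveling waves}, which solve the equation obtained by sending the initial time to $-\infty$ \cite{NVN,Ishii2025}. Kitamachi and Ishii \cite{KI} proved that under \eqref{ass:F} there is exactly one such wave up to translation. They conjectured that solutions of the Cauchy problem with suitable initial data converge to it. Convergence of this kind was proved by Ishii \cite{Ishii-Amari} for a neural field model, through a reduction that relies on a Heaviside nonlinearity. Stability of steady states and convergence to them in other time-fractional problems are studied in \cite{VZ08,VZ17,Kaltenbacher}. We are not aware of an earlier classification of the solutions of \eqref{eq:problem} with localized data, even for the cubic nonlinearity on the line.

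The classical arguments do not carry over directly. A solution of \eqref{eq:problem} cannot be restarted at a positive time, so a comparison function must be ordered with the solution over its whole past. No zero-number principle is available. Moreover, the initial datum acts forever as a source of size $t^{-\alpha}$, which is not integrable in time.

We prove three results. First, under \eqref{ass:F} alone, every solution vanishes, approaches the set of ground states, or spreads, and the threshold is sharp. Second, spreading solutions converge to an expanding asymptotic traveling wave; for $N\ge2$ this part uses H\"older continuity of $f'$. This establishes the conjecture of \cite{KI} for localized data and identifies the data for which it holds. Third, the persistent source selects the position of the limiting ground state by a least-squares condition. This part assumes that the ground state is nondegenerate, which is automatic for $N=1$ and for the cubic nonlinearity.

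Section~\ref{sec:main} contains the statements. In Section~\ref{sec:pre} we develop the comparison principle, the energy identity and two Liouville-type lemmas. Spreading solutions are analyzed in Section~\ref{sec:spread}. The trichotomy and the sharp threshold are proved in Section~\ref{sec:threshold}, and the selection principle in Section~\ref{sec:select}. Section~\ref{sec:dis} lists some questions left open.

\section{Main results}\label{sec:main}

Solutions of \eqref{eq:problem} are understood in the mild sense (see Section~\ref{subsec:mild}). We write $\|\cdot\|$ and $\ip\cdot\cdot$ for the norm and inner product of $L^2(\R^N)$, and $\omega(u)$ for the set of limit points of $u(t,\cdot)$ in $L^2\cap L^\infty$ as $t\to\infty$. A \emph{ground state} is a solution $W\in C^2(\R^N)$ of
\[
 \Delta W+f(W)=0,\qquad 0<W<1,\qquad W(x)\to0\quad(|x|\to\infty).
\]
Ground states decay exponentially and are radially decreasing about some point \cite{LiNi}.

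\begin{definition}
A solution $u$ of \eqref{eq:problem} \emph{vanishes} if $\|u(t)\|_{L^\infty}\to0$, and \emph{spreads} if $u(t)\to1$ locally uniformly, as $t\to\infty$. It is a \emph{threshold solution} if $\{u(t):t\ge1\}$ is relatively compact in $L^2\cap L^\infty$ and $\omega(u)$ consists of ground states. We apply the same terms to its initial datum.
\end{definition}

\begin{theorem}[Trichotomy and sharp threshold]\label{thm:threshold}
Assume \eqref{ass:F}.
\begin{enumerate}
\item[(i)] Every solution with $u_0\in\cX$ vanishes, spreads, or is a threshold solution.
\item[(ii)] The vanishing data and the spreading data form open subsets of $\cX$ for the $L^1$ distance. If $\theta\in(a,1]$, then $\theta\one_{B_\lambda}$ spreads for all large $\lambda$.
\item[(iii)] Let $u_0\in\cX$ be a threshold datum and $v_0\in\cX\setminus\{u_0\}$. Then $v_0$ vanishes if $v_0\le u_0$, and spreads if $v_0\ge u_0$.
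\end{enumerate}
\end{theorem}

Since an interval is connected, we obtain the following consequence.

\begin{corollary}
Let $\{u_0^\lambda\}_{\lambda\ge0}\subset\cX$ be continuous in $L^1$, nondecreasing and injective in $\lambda$. Suppose that one member vanishes and another spreads. Then there is $\lambda^*>0$ such that $u_0^\lambda$ vanishes for $\lambda<\lambda^*$, is a threshold datum for $\lambda=\lambda^*$, and spreads for $\lambda>\lambda^*$. This applies to $u_0^\lambda=\theta\one_{B_\lambda}$ for every $\theta\in(a,1]$.
\end{corollary}

To describe spreading solutions, we introduce the Marchaud derivative
\[
 \Da v(t):=\int_0^\infty j(s)\bigl(v(t)-v(t-s)\bigr)\,ds,\qquad j(s):=-k'(s)=\frac{\alpha\,s^{-1-\alpha}}{\Gamma(1-\alpha)}.
\]
We denote by $C_b^m(\R)$ and $C_0^m(\R)$ the spaces of $C^m$ functions whose derivatives up to order $m$ are bounded and tend to zero at $\pm\infty$, respectively.

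\begin{proposition}[{\cite[Theorem 2.2, Lemmas 3.6, 4.4 and 5.7--5.9]{KI}}]\label{prop:KI}
There are $c>0$ and $\phi\in C_b^3(\R)$, unique up to translation of $\phi$, such that
\begin{equation}\label{eq:atw}
 c^\alpha\Da\phi=\phi''+f(\phi),\qquad\phi(-\infty)=0,\qquad\phi(+\infty)=1.
\end{equation}
Moreover, $\phi'\in C_0^2(\R)$ and $\Da\phi\in C_0(\R)$ are positive. The range of
\[
 L:C_0^2(\R)\to C_0(\R),\qquad L\psi:=\psi''-c^\alpha\Da\psi+f'(\phi)\psi,
\]
is the kernel of a bounded linear functional $\Lambda$, and $\Lambda(A)>0$ whenever $0\le A\not\equiv0$.
\end{proposition}

In \cite{KI}, the statements on $L$ are formulated for the nonlinearities along a continuation path, but their proofs use only \eqref{ass:F}. We normalize $\phi(0)=1/2$ and set
\begin{equation}\label{eq:gamma}
 \gamma:=\frac{(N-1)\,\Lambda(\phi')}{\alpha c^\alpha\,\Lambda(\Da\phi)} .
\end{equation}
Thus $\gamma>0$ for $N\ge2$. Putting $\alpha=1$ in \eqref{eq:gamma} gives the classical value $(N-1)/c$.

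\begin{theorem}[Convergence to the asymptotic traveling wave]\label{thm:spread}
Assume \eqref{ass:F}, and let $u$ be a spreading solution with $u_0\in\cX$.
\begin{enumerate}
\item[(i)] If $0<c_1<c<c_2$, then $\inf_{|x|\le c_1t}u(t,x)\to1$ and $\sup_{|x|\ge c_2t}u(t,x)\to0$ as $t\to\infty$.
\item[(ii)] If $N=1$ or $f'$ is H\"older continuous, there is a Lipschitz function $b_\infty$ on $\bS^{N-1}$ such that
\[
 \lim_{t\to\infty}\ \sup_{x\ne0}\ \Bigl|u(t,x)-\phi\Bigl(ct-\gamma\log t+b_\infty\bigl(\tfrac{x}{|x|}\bigr)-|x|\Bigr)\Bigr|=0 .
\]
\end{enumerate}
\end{theorem}

We write $W_y:=W(\cdot-y)$. A ground state $W$ is \emph{nondegenerate} if the kernel of $\Delta+f'(W)$ in $H^2(\R^N)$ is spanned by $\partial_1W,\dots,\partial_NW$. For $N=1$ this always holds, since the Wronskian of two elements of the kernel vanishes.

\begin{theorem}[Selection of the ground state]\label{thm:select}
Assume \eqref{ass:F}. Let $u$ be a threshold solution with $u_0\in\cX$, and suppose that $\omega(u)$ contains a nondegenerate ground state $W$. Then $\omega(u)=\{W_y:y\in Y\}$, where $Y$ is a compact connected set of critical points of the function $y\mapsto\|u_0-W_y\|^2$. That is,
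\begin{equation}\label{eq:select}
 \int_{\R^N}u_0(x)\,\nabla W(x-y)\,dx=0\qquad(y\in Y).
\end{equation}
If $N=1$, or if $f$ is real analytic on $(0,1)$, then $Y$ is a single point.
\end{theorem}

\begin{corollary}\label{cor:cubic}
Let $f(u)=u(1-u)(u-a)$ with $0<a<1/2$, and let $W$ be the radial ground state. Every threshold solution with $u_0\in\cX$ converges uniformly to $W_y$ for some $y$ satisfying \eqref{eq:select}. If $N=1$ and $u_0$ is unimodal, then the limit is the unique ground state closest to $u_0$ in $L^2(\R)$.
\end{corollary}

Condition \eqref{eq:select} is an effect of the memory. It comes from the term $k(t)(u-u_0)$ in the Caputo derivative, which is absent for $\alpha=1$, but it does not depend on $\alpha$. This term plays a role similar to that of a slowly vanishing Tikhonov regularization in convex optimization \cite{AC}.

\section{Preliminaries}\label{sec:pre}

We extend $f$ to a $C^1$ function on $\R$ that is affine on $(-\infty,0]$ and on $[1,\infty)$. Fix $\mu>0$ and $0<\delta<\min\{a,1-a\}$ such that
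\[
 f'\le-\mu\quad\text{on }(-\infty,\delta]\cup[1-\delta,\infty).
\]
Fix $\kappa>\|f'\|_{L^\infty}$. Then $h(u):=f(u)+\kappa u$ is strictly increasing. We also set
\[
 F(u):=\int_0^uf(s)\,ds,\qquad\cN[v]:=\Dt v-\Delta v-f(v).
\]
The letter $C$ denotes positive constants that may change from line to line.

\subsection{Mild solutions and comparison}\label{subsec:mild}

Let $\Phi_\alpha$ be the Wright probability density on $(0,\infty)$, whose Laplace transform is the Mittag--Leffler function $E_\alpha(-z)$ (see \cite{GKMR}). Put $Z(r,x):=e^{-\kappa r}(4\pi r)^{-N/2}e^{-|x|^2/4r}$ and, for $t>0$,
\[
 S(t,x):=\int_0^\infty\Phi_\alpha(r)Z(rt^\alpha,x)\,dr,\qquad
 P(t,x):=\alpha t^{\alpha-1}\int_0^\infty r\Phi_\alpha(r)Z(rt^\alpha,x)\,dr .
\]
We set $k=S=P=0$ for $t\le0$. For $t>0$, both kernels are positive and radially decreasing in $x$. The Fourier--Laplace transform of $P$ is $(z^\alpha+|\eta|^2+\kappa)^{-1}$, and $S$ is the time convolution of $k$ and $P$. Hence $P$ is the fundamental solution of $\Dt-\Delta+\kappa$, and
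\begin{equation}\label{eq:resolvent}
 v=P*(\Dt v-\Delta v+\kappa v)\qquad(v\in C_b^2(\R^{1+N})),
\end{equation}
where $*$ is convolution in space and time. The function $\bar P(t):=\int P(t,x)\,dx$ is decreasing on $(0,\infty)$ and bounded by $Ct^{\alpha-1}$, and
\[
 \int_{\R^N}S(t,x)\,dx=\kappa\int_t^\infty\bar P(s)\,ds=E_\alpha(-\kappa t^\alpha)\quad(t>0),\qquad\iint P=\frac1\kappa .
\]

We always extend solutions by $u=0$ for $t\le0$. A \emph{mild solution} is a bounded function satisfying
\begin{equation}\label{eq:mild}
 u=S(t)u_0+P*h(u),
\end{equation}
where $S(t)u_0$ is the spatial convolution of $S(t,\cdot)$ and $u_0$. For measurable $0\le u_0\le1$, the Picard iterates starting from $0$ increase to a solution with $0\le u\le1$. Uniqueness follows from the singular Gronwall inequality \cite[Lemma 7.1.1]{Henry}. For $u_0\in\cX$, the same inequality bounds $\|u(t)\|$ on bounded time intervals. Since $h$ is increasing, $u_0\le v_0$ implies
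\begin{equation}\label{eq:order}
 v-u\ge S(t)(v_0-u_0)\ge0 .
\end{equation}

\begin{lemma}\label{lem:basic}
Let $u_0\in\cX$ be supported in $B_R$.
\begin{enumerate}
\item[(i)] As maps from $(0,\infty)$ to $L^2\cap L^\infty$, $u$ is locally Lipschitz and $\Delta u$ is continuous. Moreover, $\cN[u]=k(t)u_0$.
\item[(ii)] If $u_0^n\in\cX$ and $u_0^n\to u_0$ in $L^1$, then $u^n\to u$ uniformly on $I\times\R^N$ for every compact $I\subset(0,\infty)$.
\item[(iii)] If $|y|^2-|x|^2\ge2R|y-x|$, then $u(t,x)\ge u(t,y)$. This holds in particular if $|y|\ge|x|+2R$. Consequently,
\begin{equation}\label{eq:decay0}
 u(t,y)\le C\|u(t)\|\,(|y|-2R)^{-N/2}\qquad(|y|>2R).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\|r\partial_rZ(r,\cdot)\|_{L^1}\le C$, for $\lambda\in(1,2)$ we have
\[
 \|S(\lambda t)-S(t)\|_{L^1}\le C(\lambda-1),\qquad\|\lambda P(\lambda t)-P(t)\|_{L^1}\le C(\lambda-1)t^{\alpha-1}.
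\]
Let $w(t):=u(\lambda t)-u(t)$, and let $X$ be $L^2$ or $L^\infty$. Rescaling the time integral in \eqref{eq:mild}, we find
\[
 \|w(t)\|_X\le C_T(\lambda-1)+C\int_0^t(t-s)^{\alpha-1}\|w(s)\|_X\,ds\qquad(0<t\le T).
\]
Thus $\|w(t)\|_X\le C_T(\lambda-1)$, which is the Lipschitz property. It follows that $\Dt u$ is continuous from $(0,\infty)$ to $X$. Since $u=P*(h(u)+ku_0)$, the equation $\cN[u]=ku_0$ holds in distributions, and it gives the continuity of $\Delta u$.

(ii) Gronwall's inequality gives convergence in $L^2$, uniformly on $I$. The $L^\infty$ bounds in (i) do not depend on the datum, so $\Delta u^n$ and hence $\nabla u^n$ are uniformly bounded on $I\times\R^N$. The claim follows by interpolation.

(iii) We use the reflection argument of \cite{Jones}. For $x\ne y$, the hypothesis says that the half-space $H:=\{z:|z-x|<|z-y|\}$ contains $B_R$. Let $z^*$ be the mirror image of $z$ in $\partial H$. The property ``$w(z)\ge w(z^*)$ for $z\in H$'' holds for $u_0$. It is preserved under composition with $h$ and under convolution with radially decreasing kernels. Hence it holds for every Picard iterate, and for $u(t,\cdot)$. Integrating $u(t,x)^2\ge u(t,y)^2$ over $|x|\le|y|-2R$ gives \eqref{eq:decay0}.
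\end{proof}

The next comparison principle allows the ordering to fail in the past.

\begin{lemma}\label{lem:comp}
Let $z$ be a bounded function on $\R^{1+N}$ and $T\in\R$. Suppose that on each slab $[T,T']\times\R^N$, $z$ is Lipschitz in $t$ and $\Delta z$ is bounded. If $z(T,\cdot)\le0$ and
\[
 \Dt z-\Delta z+\int_{-\infty}^Tj(t-s)z_+(s,x)\,ds\le Cz\qquad\text{a.e. in }\{t>T,\ z>0\},
\]
then $z\le0$ for $t\ge T$.
\end{lemma}

\begin{proof}
The function $w:=z_+\one_{\{t>T\}}$ is locally Lipschitz in $t$. Where $w=0$, we have $\Dt w\le0$. Where $w>0$, we have $\Dt w\le\Dt z+\int_{-\infty}^Tj(t-s)z_+\,ds$. Kato's inequality \cite{Kato} gives $\Delta w\ge\one_{\{w>0\}}\Delta z$. Therefore $(\Dt-\Delta+\kappa)w\le Cw$ in distributions on $\R^{1+N}$. Mollifying and using \eqref{eq:resolvent}, we obtain $w\le CP*w$. Gronwall's inequality yields $w=0$.
\end{proof}

\subsection{The energy identity}

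Let $U$ be a function with values in a Hilbert space that is bounded on half-lines $(-\infty,T]$ and locally Lipschitz on an open interval $I$. Then, almost everywhere in $I$,
\begin{multline}\label{eq:identity}
 \frac{d}{dt}\,\frac12\int_0^\infty j(s)\|U(t)-U(t-s)\|^2\,ds\\
 =\ip{\Da U}{U'}-\frac12\int_0^\infty|j'(s)|\,\|U(t)-U(t-s)\|^2\,ds,
\end{multline}
and the differentiated function is locally Lipschitz. To see this, differentiate $\frac12\int_{-\infty}^{t-\eps}j(t-s)\|U(t)-U(s)\|^2ds$ and let $\eps\to0$. The boundary term is $O(\eps^{1-\alpha})$, and the other terms converge boundedly.

For a solution with $u_0\in\cX$, define
\begin{align*}
 J(v)&:=\int_{\R^N}\Bigl(\frac12|\nabla v|^2-F(v)\Bigr)dx,&
 M(t)&:=\frac12\int_0^tj(s)\|u(t)-u(t-s)\|^2ds,\\
 A(t)&:=\frac{k(t)}2\|u(t)-u_0\|^2,&
 \cD(t)&:=\frac12\int_0^t|j'(s)|\,\|u(t)-u(t-s)\|^2ds,
\end{align*}
and $\cE(t):=J(u(t))+A(t)+M(t)$. This modified energy is that of \cite{QTWY}; see also \cite{VZ08,FKW}. Lemma~\ref{lem:basic}(i) can be written as
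\begin{equation}\label{eq:g}
 \Delta u+f(u)=k(t)(u-u_0)+m(t),\qquad m(t):=\int_0^tj(s)\bigl(u(t)-u(t-s)\bigr)ds .
\end{equation}
The right-hand side equals $\Da U$, where $U=u$ for $t>0$ and $U=u_0$ for $t\le0$. Since $u$ is continuous in $H^2$ and locally Lipschitz in $L^2$, we have $\frac d{dt}J(u)=-\ip{\Delta u+f(u)}{\partial_tu}$. Thus \eqref{eq:identity} gives
\begin{equation}\label{eq:energy}
 \cE'(t)=-\frac\alpha tA(t)-\cD(t)\qquad\text{for a.e. }t>0.
\end{equation}
Morrey's inequality for $H^{(1+\alpha)/2}$, applied to $\ip{u(\cdot)}{v}$ with $\|v\|=1$, shows that every bounded interval $I\subset[1,\infty)$ satisfies
\begin{equation}\label{eq:osc}
 \sup_{s,t\in I}\|u(t)-u(s)\|^2\le C|I|^\alpha\int_I\cD(t)\,dt .
\end{equation}

\subsection{Entire solutions}

An \emph{entire solution} is a function $v:\R^{1+N}\to[0,1]$ with $v=P*h(v)$. By \eqref{eq:resolvent}, $\phi(ct-x\cdot e)$ is an entire solution for each $e\in\bS^{N-1}$. Two entire solutions that agree for $t<t_0$ coincide, by Gronwall's inequality.

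Since $P\in L^1$, all functions $P*h(v)$ with $0\le v\le1$ share a modulus of continuity. Also, $S(t)u_0\to0$ uniformly. Hence, for any solution $u$, any $t_n\to\infty$ and any $x_n\in\R^N$, a subsequence of $u(t_n+\cdot,x_n+\cdot)$ converges locally uniformly to an entire solution. We call it a \emph{limit solution}.

From $\iint P=1/\kappa$ we get $f(\sup v)\ge0\ge f(\inf v)$ for every entire solution. Therefore
\begin{equation}\label{eq:trivial}
 \sup v<a\ \Longrightarrow\ v\equiv0,\qquad\inf v>a\ \Longrightarrow\ v\equiv1 .
\end{equation}

The following lemma says that a spatially constant entire solution cannot be pulled back across $a$ by its past.

\begin{lemma}\label{lem:ode}
If $\zeta=\zeta(t)$ is an entire solution and $\zeta(0)>a$, then $\zeta(+\infty)=1$.
\end{lemma}

\begin{proof}
We have $\zeta=\bar P*h(\zeta)$. For large $n$, the kernel $\min\{\bar P,n\}$ has bounded variation, and the remainder has $L^1$ norm at most $1/(2\|h'\|_{L^\infty})$. Hence
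\[
 \|\zeta(\cdot+s)-\zeta\|_{L^\infty}\le C|s|+\tfrac12\|\zeta(\cdot+s)-\zeta\|_{L^\infty}.
\]
So $\zeta$ is Lipschitz, and $\Da\zeta=f(\zeta)$. Put
\[
 M_\zeta(t):=\frac12\int_0^\infty j(s)|\zeta(t)-\zeta(t-s)|^2ds,\qquad\cE_\zeta:=-F(\zeta)+M_\zeta .
\]
By \eqref{eq:identity}, the bounded function $\cE_\zeta$ is nonincreasing, and
\[
 \int_\R\int_0^\infty|j'(s)|\,|\zeta(t)-\zeta(t-s)|^2\,ds\,dt=2\bigl(\cE_\zeta(-\infty)-\cE_\zeta(+\infty)\bigr)<\infty .
\]
By uniform continuity, $\zeta(t)-\zeta(t-s)\to0$ as $t\to\pm\infty$ for each $s$. Dominated convergence gives $M_\zeta\to0$ and $f(\zeta)=\Da\zeta\to0$ as $t\to\pm\infty$. Since $-F$ attains its maximum over $[0,1]$ at $a$, we obtain $\cE_\zeta\le\cE_\zeta(-\infty)\le-F(a)$.

If $\zeta(t_0)=a$, then $M_\zeta(t_0)=0$. Thus $\zeta=a$ on $(-\infty,t_0]$, and hence everywhere, which is false. So $\zeta>a$ on $\R$, and $\zeta(+\infty)\in\{a,1\}$. If $\zeta(+\infty)=a$, then $\cE_\zeta$ is constant. The double integral then vanishes, so again $\zeta\equiv a$. Therefore $\zeta(+\infty)=1$.
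\end{proof}

The second Liouville-type lemma is proved by the sliding argument of \cite{BH}.

\begin{lemma}\label{lem:liouville}
Let $e\in\bS^{N-1}$ and $\xi:=ct-x\cdot e$. If an entire solution satisfies $\phi(\xi-C)\le v\le\phi(\xi+C)$ for some $C$, then $v=\phi(\xi+\lambda)$ for some $\lambda\in\R$.
\end{lemma}

\begin{proof}
Let $v,w$ be two such solutions, and put $w^\lambda(t,x):=w(t,x-\lambda e)$. There is a smallest $\lambda^*$ with $v\le w^{\lambda^*}$. Choose $\ell$ so that, for $|\lambda-\lambda^*|\le1$, both $v$ and $w^\lambda$ are at most $\delta$ where $\xi\le-\ell$ and at least $1-\delta$ where $\xi\ge\ell$.

We claim that $\inf_{|\xi|\le\ell}(w^{\lambda^*}-v)=0$. Otherwise, by uniform continuity, $z:=v-w^\lambda\le0$ in $\{|\xi|\le\ell\}$ for some $\lambda\in(\lambda^*-1,\lambda^*)$. Then $h(v)-h(w^\lambda)\le(\kappa-\mu)z_+$ everywhere, so $\sup z_+\le(1-\mu/\kappa)\sup z_+$. Thus $z\le0$, contradicting the minimality of $\lambda^*$.

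Take a minimizing sequence in the strip, and apply space-time translations that preserve $\xi$ and move it into a bounded set. In the limit we obtain entire solutions $\tilde v\le\tilde w^{\lambda^*}$ that touch at a point. Since $P>0$ and $h$ is strictly increasing, they agree at all earlier times. Hence $\tilde v=\tilde w^{\lambda^*}$.

First take $w=v(\cdot+s,\cdot+y)$ with $cs=y\cdot e$. Then $\tilde v$ is invariant under the translation by $(s,y-\lambda^*e)$, which changes $\xi$ by $\lambda^*$. Since $\tilde v$ has different limits as $\xi\to\pm\infty$, we get $\lambda^*=0$. So $v\le v(\cdot+s,\cdot+y)$ for all such $(s,y)$, which means that $v$ depends only on $\xi$. Now take $w=\phi(\xi)$. Then $\tilde v=v$ and $\tilde w=w$, so $v=\phi(\xi+\lambda^*)$.
\end{proof}

\section{Spreading solutions}\label{sec:spread}

In this section we prove Theorem~\ref{thm:spread}. The comparison functions follow the scheme of \cite{FM,Uchiyama}: a wave with a curvature corrector, a decaying perturbation, and a shift that compensates for it. The additional work is to control the effect of their past.

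\subsection{Expanding sub- and super-solutions}

Fix $\xi_0>0$ with $\phi(-\xi_0)\le\delta/4$ and $\phi(\xi_0)\ge1-\delta/4$.

\begin{lemma}\label{lem:tails}
We have $\phi(\xi)\le Ce^{\sqrt\mu\,\xi}$ and $\phi'(\xi)\le C(1+|\xi|)^{-\alpha/2}$ on $\R$.
\end{lemma}

\begin{proof}
On $(-\infty,-\xi_0]$, \eqref{eq:atw} gives $\phi''\ge\mu\phi$. Multiplying by $\phi'$ and integrating, we get $\phi'\ge\sqrt\mu\,\phi$ there, which proves the first bound. For $\xi\ge2\xi_0$, integration of \eqref{eq:atw} over $[\xi_0,\xi]$ gives
\[
 \mu(\xi-\xi_0)(1-\phi(\xi))\le\int_{\xi_0}^\xi f(\phi)\le C+c^\alpha\int_0^\infty j(s)\min\{s,\xi\}\,ds\le C\xi^{1-\alpha}.
\]
Thus $1-\phi(\xi)\le C\xi^{-\alpha}$. Finally, Taylor's formula and $0<\phi<1$ give $(\phi')^2\le2\|\phi''\|_{L^\infty}\min\{\phi,1-\phi\}$.
\end{proof}

By Proposition~\ref{prop:KI} and \eqref{eq:gamma}, there is $\psi\in C_0^2(\R)$ with
\begin{equation}\label{eq:psi}
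 L\psi=\frac{N-1}c\,\phi'-\alpha c^{\alpha-1}\gamma\,\Da\phi .
\end{equation}
For $N=1$ we take $\psi=0$ and $p:=1+\alpha/2$. For $N\ge2$ we take $p:=1+\min\{\alpha/2,\beta\}$ if $f'$ is $\beta$-H\"older continuous, and $p:=1$ otherwise. Fix $K,q_*,\nu>0$ and $t_*\ge1$, in this order, such that
\begin{gather*}
 K\alpha(2c)^{\alpha-1}\min_{|\xi|\le\xi_0}\Da\phi=2\|f'\|_{L^\infty}+3\mu,\qquad q_*=\min\Bigl\{\frac\delta4,\frac c{8K}\Bigr\},\\
 \nu^2+N\nu=\frac\mu4,\qquad\frac\gamma{t_*}\le\frac c8,\qquad\frac{\|\psi\|_{L^\infty}}{t_*}\le\frac{q_*}4 .
\end{gather*}
With $\langle x\rangle:=(1+|x|^2)^{1/2}$, define
\[
 \sigma(t):=\frac1{t+t_*},\qquad Q(t,x):=\frac{q_*}{1+e^{\nu(\langle x\rangle-ct/2)}}\qquad(t>0),
\]
and $\sigma=Q=0$ for $t\le0$. Then $\Dt Q\ge0$ and $|\Delta Q|\le\mu Q/4$. Also, $Q\ge q_*/2$ where $\langle x\rangle\le ct/2$. The reference radius is $\rho(t):=ct-\gamma\int_{-\infty}^t\sigma$, so $\rho(t)=ct-\gamma\log(1+t/t_*)$ for $t>0$.

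The comparison functions depend on a smooth function $b$ on $\bS^{N-1}$ and on numbers $t_0\ge0$, $T\ge2$ and $q_0\in(0,q_*]$. Let $d\in C^\infty(\R^N)$ satisfy $d(x)=|x|-b(x/|x|)$ for $|x|\ge1$. Put
\[
 q(t):=q_0\min\Bigl\{1,\Bigl(\frac T{t-t_0}\Bigr)^p\Bigr\}\quad(t>t_0),\qquad q(t):=0\quad(t\le t_0),
\]
and $\rho_\pm(t):=\rho(t)\pm K\int_{-\infty}^tq$. Note that $3c/4\le\rho_\pm'\le2c$. For $t>0$ we set
\[
 U^\pm:=\phi(\xi)+\sigma(t)\psi(\xi),\qquad u^\pm:=U^\pm\pm(q+Q),\qquad\xi=\rho_\pm(t)-d(x),
\]
and for $t\le0$ we set $U^\pm=u^\pm=0$.

\begin{lemma}\label{lem:barrier}
For each $b$ there is $C_b\ge1$ such that, if $T\ge C_b$ and $q_0T^p\ge C_b$, then
\[
 \pm\cN[u^\pm]\ge\frac\mu2(q+Q)\qquad(t\ge t_0+T,\ x\in\R^N).
\]
\end{lemma}

\begin{proof}
Let $t':=t-t_0\ge T$. Call a term \emph{negligible} if its absolute value is at most $\eta\,(q+Q)$, where $\eta\to0$ as $\min\{T,q_0T^p\}\to\infty$, uniformly in $t,x,t_0$. We write $\approx$ for equality up to negligible terms. Since $(t')^{-p}=q/(q_0T^p)$, $t\ge t'$ and $p\le1+\alpha/2$, all terms of order $(t')^{-p}$, $t^{-1-\alpha/2}$ or $t^{-1-\alpha}\log t$ are negligible.

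\emph{Step 1: slow variation.} For $s\le t'/2$ we have $|q(t)-q(t-s)|\le Cq(t)s/t'$. Moreover,
\begin{equation}\label{eq:intq}
 (t')^{-1-\alpha}\int_{-\infty}^tq\le(t')^{-1-\alpha}q_0T\Bigl(1+\log\frac{t'}T\Bigr)\le CT^{-\alpha}q(t).
\end{equation}
Splitting the first integral below at $s=t'/2$, and the second in the same way at $s=t/2$, we obtain
\begin{equation}\label{eq:slow}
\begin{aligned}
 \int_0^\infty j(s)|q(t)-q(t-s)|\,ds&\le CT^{-\alpha}q(t),\\
 \int_0^\infty j(s)|\sigma(t)-\sigma(t-s)|\,ds&\le Ct^{-1-\alpha}\log t .
\end{aligned}
\end{equation}
Both are negligible. In particular, $\Da q\approx0$.

\emph{Step 2: the time derivative.} Put $a_1(s):=\rho_\pm(t)-\rho_\pm(t-s)$ and $a_2(s):=\rho_\pm'(t)s$. Since $j$ is decreasing,
\[
 j(s)|a_1(s)-a_2(s)|\le\int_0^\infty j(r)\,|\rho_\pm'(t)-\rho_\pm'(t-r)|\,dr,
\]
and the right-hand side is negligible by \eqref{eq:slow}. As $a_1',a_2'\ge3c/4$ and $\int\phi'=1$, we have $\int_0^\infty\phi'(\xi-\theta a_1-(1-\theta)a_2)\,ds\le2/c$ for $\theta\in[0,1]$. Hence
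\[
 \int_0^\infty j(s)\bigl|\phi(\xi-a_1(s))-\phi(\xi-a_2(s))\bigr|\,ds\le\frac2c\sup_{s>0}j(s)|a_1(s)-a_2(s)|\approx0 .
\]
Replacing $\phi(\rho_\pm-d)$ by $0$ at negative times changes its Marchaud derivative by at most $j(t)\int_{-\infty}^0\phi(cs-d(x))\,ds\le Ct^{-1-\alpha}$, by Lemma~\ref{lem:tails}.

For the corrector, \eqref{eq:slow} shows that $\Dt[\sigma\psi(\xi)]-\sigma c^\alpha\Da\psi(\xi)$ is bounded by a negligible term plus
\[
 C\sigma\int_0^\infty j(s)\min\{1,|a_1(s)-cs|\}\,ds\le C\sigma\bigl(\sigma^\alpha+q^\alpha+(t')^{-\alpha}\bigr).
\]
Here we used $|a_1(s)-cs|\le Cs(\sigma(t)+q(t))$ for $s\le t'/2$. Since $q\ge(t')^{-p}$ and $p(1-\alpha)\le1-\alpha^2$, we have $\sigma q^\alpha\le T^{-\alpha^2}q$. So these terms are also negligible, and
\begin{equation}\label{eq:time}
 \Dt U^\pm\approx(\rho_\pm')^\alpha\Da\phi+\sigma c^\alpha\Da\psi .
\end{equation}

\emph{Step 3: diffusion and reaction.} We claim that
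\begin{equation}\label{eq:space}
 \Delta U^\pm\approx\phi''+\sigma\psi''-\frac{N-1}c\,\sigma\phi',\qquad f(U^\pm)\approx f(\phi)+\sigma f'(\phi)\psi .
\end{equation}
The error in the second relation is $O(t^{-p})$ by the choice of $p$. Consider the first. If $\langle x\rangle\le ct/2$, then $\xi\ge ct/4-C$. Both sides then tend to zero as $T\to\infty$, while $Q\ge q_*/2$.

If $\langle x\rangle\ge ct/2$, then $|\nabla d|^2=1+O(t^{-2})$ and $\Delta d=(N-1)/|x|+O(t^{-2})$. Up to $O(t^{-2})$, the error is therefore $(N-1)\phi'(\xi)\bigl||x|^{-1}-\sigma/c\bigr|$. We have
\[
 \bigl||x|-c(t+t_*)\bigr|\le|\xi|+C\log t+K\int_{-\infty}^tq .
\]
By Lemma~\ref{lem:tails}, the error is at most
\[
 \frac Ct\,\phi'(\xi)\min\Bigl\{1,\frac{|\xi|}t\Bigr\}+\frac C{t^2}\Bigl(\log t+\int_{-\infty}^tq\Bigr)
 \le Ct^{-1-\alpha/2}+\frac C{t^2}\int_{-\infty}^tq .
\]
This is negligible by \eqref{eq:intq}, and \eqref{eq:space} is proved.

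\emph{Step 4: conclusion.} We combine \eqref{eq:atw}, \eqref{eq:psi}, \eqref{eq:time} and \eqref{eq:space} with $(\rho')^\alpha=c^\alpha-\alpha c^{\alpha-1}\gamma\sigma+O(t^{-2})$. This gives $\cN[U^\pm]\approx((\rho_\pm')^\alpha-(\rho')^\alpha)\Da\phi$. If $C_b$ is large, it follows that
\[
 \pm\cN[u^\pm]\ge K\alpha(2c)^{\alpha-1}q\,\Da\phi-\frac\mu2(q+Q)\mp\bigl(f(u^\pm)-f(U^\pm)\bigr).
\]
If $|\xi|\ge\xi_0$, then $f'\le-\mu$ between $U^\pm$ and $u^\pm$. The last term is then at least $\mu(q+Q)$, and the assertion follows. If $|\xi|\le\xi_0$, then $\langle x\rangle\ge3ct/4-C$, so $Q\le t^{-p}\le q$ for large $T$. By the choice of $K$, the right-hand side is at least $\mu q\ge\frac\mu2(q+Q)$.
\end{proof}

\subsection{A spreading criterion and the position of the front}

In this subsection, $u^\pm$ are taken with $b=0$, $t_0=0$, $q_0=q_*$, and $T$ so large that Lemma~\ref{lem:barrier} applies. Then $\rho_\pm(t)=\rho(t)+O(\log t)$, and $\rho_\pm-\rho$ is bounded if $p>1$. For $0<t\le T$ we have
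\begin{equation}\label{eq:window}
 u^-\le\phi(\rho_--d)-\tfrac34q_*,\qquad u^+\ge\phi(\rho_+-d)+\tfrac34q_* .
\end{equation}

\begin{lemma}\label{lem:criterion}
There are $T,\ell>0$ such that a solution with $u_0\in\cX$ spreads if and only if
\begin{equation}\label{eq:box}
 u>1-q_*/2\quad\text{on }[t_1,t_1+T]\times\overline{B_\ell}\quad\text{for some }t_1>0 .
\end{equation}
In this case $u(t_1+t,x)\ge u^-(t,x)$ on $\R^{1+N}$, and $\inf_{|x|\le c_1t}u\to1$ for every $c_1\in(0,c)$.
\end{lemma}

\begin{proof}
Spreading implies \eqref{eq:box}. For the converse, use \eqref{eq:window} to choose $\ell$ with $u^-\le0$ for $t\le T$ and $|x|\ge\ell$. Then \eqref{eq:box} gives $u^-\le u(t_1+\cdot,\cdot)$ for all $t\le T$. Since $\cN[u]\ge0\ge\cN[u^-]$ for $t>T$, Lemma~\ref{lem:comp} extends the inequality to all times. Thus
\[
 \liminf_{t\to\infty}\ \inf_{|x|\le c't}u(t,x)\ge1-q_*>a\qquad(0<c'<c).
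\]
By \eqref{eq:trivial}, every limit solution along points with $|x_n|\le c_1t_n$ equals $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spread}(i)]
It remains to prove the upper bound. Choose $T_1$ with $k(T_1)\le\mu q_*/4$. By \eqref{eq:decay0}, there is $R_1$ with $u\le q_*/2$ for $t\le T_1$ and $|x|\ge R_1$. Take $T>T_1$ large and put $t_2:=T-T_1$. By \eqref{eq:window}, $u^+\ge1$ on $[t_2,T]\times B_{R_1}$, and $u^+\ge3q_*/4$ for $0<t\le T$. Hence $u(t-t_2,x)\le u^+(t,x)$ for $t\le T$. For $t>T$ we have $k(t-t_2)u_0\le\mu Q/2\le\cN[u^+]$. Lemma~\ref{lem:comp} gives $u(t-t_2,x)\le u^+(t,x)$ for all $t$. Finally, $u^+\to0$ uniformly in $|x|\ge c't$ for every $c'>c$.
\end{proof}

When $p>1$, the two comparisons show that a spreading solution satisfies
\begin{equation}\label{eq:trap}
\begin{aligned}
 u(t,x)&\ge\phi(\rho(t)-|x|-C)-C\sigma(t)-Q(t,x),\\
 u(t,x)&\le\phi(\rho(t)-|x|+C)+C\sigma(t)+Q(t+C,x)
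\end{aligned}
\end{equation}
for all $t>0$ and $x\in\R^N$.

\subsection{Convergence to a single expanding front}

\begin{proof}[Proof of Theorem~\ref{thm:spread}(ii)]
Here $p>1$, so \eqref{eq:trap} holds. Let $\operatorname{supp}u_0\subset B_R$. For large $t$, put
\[
 r(t,e):=\max\{r\ge0:u(t,re)\ge1/2\}\qquad(e\in\bS^{N-1}).
\]
By \eqref{eq:trap}, $r(t,e)-\rho(t)$ is bounded. By Lemma~\ref{lem:basic}(iii), $u(t,re)\ge u(t,r'e')$ if $r\ge2R$ and $r'=r+2R|e-e'|$. Hence $r(t,\cdot)$ is $2R$-Lipschitz. Choose $t_n\to\infty$ such that $r(t_n,\cdot)-\rho(t_n)$ converges uniformly to a Lipschitz function $b_*$, and set
\[
 V(t,x):=\phi\bigl(\rho(t)+b_*(x/|x|)-|x|\bigr)\qquad(x\ne0).
\]
It suffices to prove that $u-V\to0$ uniformly; then $b_\infty=b_*+\gamma\log t_*$.

\emph{Step 1: convergence on time windows.} We show that, for each $T>0$,
\begin{equation}\label{eq:windows}
 \sup_{t_n\le t\le t_n+T}\|u(t)-V(t)\|_{L^\infty}\to0\qquad(n\to\infty).
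\end{equation}
Suppose that $|u-V|$ stays bounded away from zero at points $(t_n',x_n)$ in these windows, along a subsequence. By part (i) and \eqref{eq:trap}, $|x_n|-\rho(t_n)$ is bounded. We may assume that $e_n:=x_n/|x_n|\to e$. A limit solution $v$ along $(t_n,r(t_n,e_n)e_n)$ satisfies the hypothesis of Lemma~\ref{lem:liouville}, and $v(0,0)=1/2$. So $v=\phi(ct-x\cdot e)$. Since
\[
 c(t_n'-t_n)+r(t_n,e_n)=\rho(t_n')+b_*(e_n)+o(1),
\]
we get $(u-V)(t_n',x_n)\to0$, a contradiction.

\emph{Step 2: stability.} Fix $\eps>0$ and smooth functions $b^\pm$ with $0\le\pm(b^\pm-b_*)\le\eps$. We use $u^\pm$ with $b=b^\pm$, $q_0=\eps/T$ and $t_0=t_n$, choosing first $T$ and then $n$ large. Since $q_0T^p=\eps T^{p-1}\to\infty$, Lemma~\ref{lem:barrier} applies. Put $z:=\pm(u-u^\pm)$. By \eqref{eq:windows}, $z\le0$ for $t_0<t\le t_0+T$ when $n$ is large.

For $0<s\le t_0$ we have $q(s)=0$, and \eqref{eq:trap} gives
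\[
 z_+(s,x)\le C\sigma(s)+\bigl[\phi(\rho(s)-|x|+C)-\phi(\rho(s)-|x|-C)\bigr]+\bigl[Q(s+C,x)-Q(s,x)\bigr].
\]
The constant does not depend on $T$ or $n$. The two brackets have integrals over $s>0$ that are bounded uniformly in $x$. Splitting the term with $\sigma$ at $s=t/2$, we find, for $t\ge t_0+T$,
\[
 \int_{-\infty}^{t_0+T}j(t-s)z_+(s,x)\,ds\le Cj(t-t_0)+Ct^{-1-\alpha}\log t\le\frac C{(t-t_0)^p}=\frac{C\,q(t)}{\eps T^{p-1}} .
\]
This is at most $\mu q/2$ when $T$ is large. Also, $k(t)u_0\le\mu Q/2$ for $t\ge t_0$ when $n$ is large. Lemmas~\ref{lem:barrier} and~\ref{lem:comp} now give $u^-\le u\le u^+$ for all $t>t_0$.

The total shift satisfies $K\int q=K\eps p/(p-1)$. Moreover, $\sigma$, $q$ and $Q$ tend to zero uniformly in $|x|\ge5ct/8$. In $|x|\le5ct/8$, both $u$ and $V$ tend to $1$. Therefore
\[
 \limsup_{t\to\infty}\|u(t)-V(t)\|_{L^\infty}\le\|\phi'\|_{L^\infty}\Bigl(1+\frac{Kp}{p-1}\Bigr)\eps .
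\]
Since $\eps$ is arbitrary, the proof is complete.
\end{proof}

\section{Trichotomy and sharpness of the threshold}\label{sec:threshold}

\subsection{Solutions that do not spread}

\begin{proposition}\label{prop:local}
Suppose that $u_0\in\cX$ and that $u$ does not spread. Then $\cE$ is bounded below, $\int_1^\infty\cD\,dt<\infty$, $\sup_{t\ge1}\|u(t)\|_{H^1}<\infty$, and $u(t,x)\le Ce^{-\nu|x|}$ for all $t>0$.
\end{proposition}

\begin{proof}
Choose $a'\in(a,1)$ with $F<0$ on $(0,a']$. We first show that there are $t_1,R_1$ such that
\begin{equation}\label{eq:confined}
 u(t,x)\le a'\qquad(t\ge t_1,\ |x|\ge R_1).
\end{equation}
Otherwise, $u(t_n,x_n)>a'$ for some $t_n\to\infty$ and $|x_n|\to\infty$. Let $v$ be a limit solution along $(t_n,0)$. By Lemma~\ref{lem:basic}(iii), $v(0,\cdot)\ge a'$, and $v(t,x)\ge v(t,y)$ whenever $|y|\ge|x|+2R$. Hence
\[
 \zeta(t):=\inf_xv(t,x)=\lim_{|x|\to\infty}v(t,x).
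\]
By dominated convergence, $\zeta$ is an entire solution, and $\zeta(0)\ge a'$. Lemma~\ref{lem:ode} gives $\zeta(+\infty)=1$. Since $v\ge\zeta$, the solution $u$ satisfies \eqref{eq:box}, so it spreads. This contradiction proves \eqref{eq:confined}.

Since $f'(0)<0$, we have $-F(u)\ge C^{-1}u^2$ on $[0,a']$. Thus \eqref{eq:confined} gives
\[
 \cE(t)\ge J(u(t))\ge C^{-1}\|u(t)\|_{H^1}^2-C\qquad(t\ge t_1).
\]
The first three assertions now follow from \eqref{eq:energy}.

By \eqref{eq:decay0}, there is $R_2$ with $u\le\delta$ for $|x|\ge R_2$ and all $t$. Hence
\[
 u\le(\kappa-\mu)P*u+w,\qquad w:=S(t)u_0+\kappa P*\one_{\R\times B_{R_2}} .
\]
For $e\in\bS^{N-1}$ we have $\iint Pe^{\nu x\cdot e}=(\kappa-\nu^2)^{-1}$ and $\int S(t,x)e^{\nu x\cdot e}dx\le1$. So $w\le Ce^{-\nu x\cdot e}$, with $C$ independent of $e$. Iterating the inequality for $u$, we obtain
\[
 u\le Ce^{-\nu x\cdot e}\sum_{i\ge0}\Bigl(\frac{\kappa-\mu}{\kappa-\nu^2}\Bigr)^i .
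\]
The series converges because $\nu^2<\mu$, and $e$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(i)]
Suppose that $u$ does not spread. By the exponential bound and the compactness of translates of $u$, the orbit $\{u(t):t\ge1\}$ is relatively compact in $L^2\cap L^\infty$. Hence $\omega(u)$ is nonempty, compact and connected. By \eqref{eq:osc} and $\int_1^\infty\cD<\infty$, every limit solution along $(t_n,0)$ is independent of time. So each $v\in\omega(u)$ solves $\Delta v+f(v)=0$ and decays at infinity. By the strong maximum principle, $v$ is either zero or a ground state. Every ground state has maximum at least $a$, by \eqref{eq:trivial}. By connectedness, either $\omega(u)=\{0\}$ or $\omega(u)$ consists of ground states.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(ii)]
The spreading data form an open set by Lemmas~\ref{lem:criterion} and~\ref{lem:basic}(ii).

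For the vanishing data, fix $a_0\in(0,a)$ and choose $T$ with $2E_\alpha(-\kappa T^\alpha)<-f(a_0)/\kappa$. Suppose that $\|u(t)\|_{L^\infty}<a_0$ on $[t_1,t_1+T]$ for some $t_1>0$. At a first later time $t$ with $\|u(t)\|_{L^\infty}=a_0$, Equation~\eqref{eq:mild} would give
\[
 a_0\le E_\alpha(-\kappa t^\alpha)+\frac{h(a_0)}\kappa+\kappa\int_T^\infty\bar P(s)\,ds<a_0 .
\]
So $u<a_0$ for all $t\ge t_1$, and $u$ vanishes by \eqref{eq:trivial}. This criterion is also necessary for vanishing, and it is an open condition by Lemma~\ref{lem:basic}(ii).

Finally, let $\theta\in(a,1]$. The solution $\zeta(t)$ with the constant datum $\theta$ satisfies $\zeta\ge\theta$ for $t>0$, because $h(\theta)\ge\kappa\theta$. Hence $\zeta\to1$ by \eqref{eq:trivial}. As $\lambda\to\infty$, the solutions with data $\theta\one_{B_\lambda}$ increase to $\zeta$. By Dini's theorem, the convergence is locally uniform in $t>0$, $x\in\R^N$. Thus \eqref{eq:box} holds for large $\lambda$.
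\end{proof}

\subsection{Sharpness}

We need two standard facts about ground states.

\begin{lemma}\label{lem:ground}
If $W_1\le W_2$ are ground states, then $W_1=W_2$. For each ground state $W$, there are $\lambda_1>0$ and $0<\varphi\in H^2(\R^N)$ with $\Delta\varphi+f'(W)\varphi=\lambda_1\varphi$.
\end{lemma}

\begin{proof}
Suppose that $W_1\ne W_2$, so that $\|W_1\|<\|W_2\|$. There is a largest $s\ge0$ with $W_1(\cdot+se_1)\le W_2$. The two sides are not identical, so the inequality is strict by the strong maximum principle. After a small increase of $s$, it still holds on a large ball outside which both functions are at most $\delta$. Since $f'<0$ on $[0,\delta]$, the maximum principle extends it to $\R^N$. This contradicts the choice of $s$.

The essential spectrum of $\Delta+f'(W)$ is $(-\infty,f'(0)]$, and $\partial_1W$ is a sign-changing element of the kernel. Hence the principal eigenvalue exists and is positive.
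\end{proof}

As in \cite{Polacik}, sharpness comes from the instability of ground states. Here we find long time intervals on which the solutions are almost stationary. On such an interval, the source $k(t)u_0$ provides a polynomially small perturbation, which then grows exponentially.

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(iii)]
By part (i) and \eqref{eq:order}, it suffices to show that two distinct ordered data $u_{0,1}\le u_{0,2}$ cannot both be threshold data. Suppose that they are. Let $u_1\le u_2$ be the solutions and $\cD_1,\cD_2$ their dissipations.

Divide $[n^2,2n^2]$ into $n$ intervals of length $n$. By Proposition~\ref{prop:local}, one of them, $I_n=[T_n,T_n+n]$, satisfies $\int_{I_n}(\cD_1+\cD_2)\,dt\le C/n$. By \eqref{eq:osc}, the $L^2$ oscillation of $u_i$ on $I_n$ is $O(n^{(\alpha-1)/2})$. By compactness, along a subsequence, $u_i-W_i\to0$ uniformly on $I_n\times\R^N$ for some ground states $W_1\le W_2$. By Lemma~\ref{lem:ground}, $W_1=W_2=:W$. Let $\lambda_1$ and $\varphi$ be as in that lemma. For large $n$,
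\[
 f(u_2)-f(u_1)\ge\Bigl(f'(W)-\frac{\lambda_1}2\Bigr)(u_2-u_1)\qquad\text{on }I_n\times\R^N .
\]
Put $w(t):=\ip{u_2(t)-u_1(t)}\varphi$ and $w_0:=\ip{u_{0,2}-u_{0,1}}\varphi>0$. The function $w$ is bounded, vanishes for $t\le0$, and is positive for $t>0$ by \eqref{eq:order}. It satisfies
\[
 \Da w\ge\frac{\lambda_1}2\,w+k(2n^2)w_0\qquad\text{on }I_n .
\]
Define $\varrho>0$ by $\varrho^\alpha=\lambda_1/2$, and let
\[
 \underline w(t):=\frac{k(2n^2)w_0}{\lambda_1}\bigl(e^{\varrho(t-T_n)}-1\bigr)_+ .
\]
Since $\Da e^{\varrho t}=\varrho^\alpha e^{\varrho t}$, and taking the positive part only raises past values, we have
\[
 \Da\underline w\le\frac{\lambda_1}2\,\underline w+\frac12k(2n^2)w_0\qquad(t>T_n).
\]
At a first point of $I_n$ where $w=\underline w$, we would have $\Da(w-\underline w)\le0$, contradicting these two inequalities. Hence
\[
 w(T_n+n)\ge C^{-1}n^{-2\alpha}(e^{\varrho n}-1)\to\infty .
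\]
This contradicts the boundedness of $w$.
\end{proof}

\section{Selection of the ground state}\label{sec:select}

Let $u$ and $W$ be as in Theorem~\ref{thm:select}. The proof has two ingredients. The first is an almost monotonicity formula for the rescaled energy $t^\alpha(\cE(t)-J(W))$. The second is the identity that expresses the translation invariance of $J$.

\subsection{The rescaled energy}

\begin{lemma}\label{lem:nondeg}
There are $\eps,C>0$ with the following property. Suppose that $v\in H^2\cap L^\infty$ is within distance $\eps$ of a translate of $W$ in $L^2\cap L^\infty$. If $y$ minimizes $\|v-W_y\|$, then
\[
 \|v-W_y\|_{H^2}\le C\|\Delta v+f(v)\|,\qquad|J(v)-J(W)|\le C\|\Delta v+f(v)\|^2 .
\]
\end{lemma}

\begin{proof}
The function $z:=v-W_y$ is orthogonal to $\partial_1W_y,\dots,\partial_NW_y$. Moreover, $\|z\|_{L^\infty}\to0$ as $\eps\to0$, because translates of $W$ that are close in $L^2$ have close centers. By nondegeneracy and the uniform continuity of $f'$,
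\[
 \|z\|_{H^2}\le C\|\Delta z+f'(W_y)z\|\le C\|\Delta v+f(v)\|+o(1)\|z\| .
\]
This proves the first bound. Since $W_y$ is a critical point of $J$, we have $|J(v)-J(W)|\le C\|z\|_{H^1}^2$, which gives the second.
\end{proof}

By Lemma~\ref{lem:nondeg}, the translates of $W$ form an open and closed subset of $\omega(u)$. Since $\omega(u)$ is connected, $\omega(u)=\{W_y:y\in Y\}$ with $Y$ compact and connected. For large $t$, the lemma applies to $v=u(t)$, and we denote the minimizer by $y(t)$. Define
\[
 G(y):=\frac{\|u_0-W_y\|^2}{2\Gamma(1-\alpha)},\qquad\Theta(t):=\bigl(t^{1+\alpha}\cD(t)+t^{-\alpha}\bigr)^{1/2}.
\]

\begin{proposition}\label{prop:mono}
There are $C_1,C>0$ such that, for large $t$, the function
\[
 \cL(t):=t^\alpha\bigl(\cE(t)-J(W)\bigr)+C_1t^{-\alpha}
\]
is positive and satisfies
\begin{gather}
 t\cL'(t)\le-\tfrac12\Theta(t)^2\quad\text{a.e.},\label{eq:mono}\\
 |\cL(t)-G(y(t))|\le C\Theta(t)^2,\qquad|\nabla G(y(t))|\le C\Theta(t).\label{eq:LG}
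\end{gather}
\end{proposition}

\begin{proof}
We have $j(s)=s|j'(s)|/(1+\alpha)$. Together with the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{eq:Mm}
 M(t)\le\frac{t\,\cD(t)}{1+\alpha},\qquad\|m(t)\|^2\le2\cD(t)\int_0^t\frac{j(s)^2}{|j'(s)|}\,ds=Ct^{1-\alpha}\cD(t).
\end{equation}
In particular, $\|m\|\le Ct^{-\alpha}\Theta$. By \eqref{eq:g} and Lemma~\ref{lem:nondeg},
\begin{equation}\label{eq:close}
 \|u(t)-W_{y(t)}\|_{H^2}\le Ct^{-\alpha}(1+\Theta),\qquad|J(u(t))-J(W)|\le Ct^{-2\alpha}(1+\Theta^2).
\end{equation}
Since $\cD$ is integrable, $t\cD(t)\to0$ along some sequence $t\to\infty$. Along it, $A$, $M$ and $J(u)-J(W)$ tend to zero. Hence $\cE(t)$ decreases to $J(W)$, and $\cL>0$.

When we differentiate $t^\alpha(\cE-J(W))$ and use \eqref{eq:energy}, the terms containing $A$ cancel. By \eqref{eq:Mm} and \eqref{eq:close},
\begin{align*}
 t\frac d{dt}\Bigl[t^\alpha\bigl(\cE-J(W)\bigr)\Bigr]&=\alpha t^\alpha\bigl(J(u)-J(W)\bigr)+\alpha t^\alpha M-t^{1+\alpha}\cD\\
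 &\le Ct^{-\alpha}(1+\Theta^2)-\frac{\Theta^2-t^{-\alpha}}{1+\alpha}.
\end{align*}
Since $1/(1+\alpha)>1/2$, the right-hand side is at most $\alpha C_1t^{-\alpha}-\Theta^2/2$ for a suitable $C_1$ and all large $t$. This proves \eqref{eq:mono}.

For $t\ge1$ we have $t^{-\alpha}(1+\Theta)\le2\min\{\Theta,\Theta^2\}$. Thus \eqref{eq:close} gives $t^\alpha A=G(y(t))+O(\Theta^2)$. The remaining terms of $\cL$ are $O(\Theta^2)$ by \eqref{eq:Mm} and \eqref{eq:close}. This is the first bound in \eqref{eq:LG}.

For the second, note that $\ip{\Delta u+f(u)}{\partial_iu}=0$ and $\ip u{\partial_iu}=0$, since $u(t)\in H^2$. Testing \eqref{eq:g} with $\partial_iu$ therefore gives the exact identity
\[
 k(t)\ip{u_0}{\partial_iu(t)}=\ip{m(t)}{\partial_iu(t)}\qquad(1\le i\le N).
\]
As $\|\nabla u(t)\|$ is bounded, we obtain $|\ip{u_0}{\partial_iu}|\le C\Theta$. Finally, $\partial_iG(y)=\ip{u_0}{\partial_iW_y}/\Gamma(1-\alpha)$, and \eqref{eq:close} allows us to replace $u(t)$ by $W_{y(t)}$.
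\end{proof}

\subsection{Proof of the selection principle}

\begin{proof}[Proof of Theorem~\ref{thm:select}]
By \eqref{eq:mono}, $\cL$ decreases to a limit $\cL_\infty$. For large $\tau$, put $\eta(\tau):=\cL(\tau)-\cL(2\tau)$. Then $\eta(\tau)>0$, $\eta(\tau)\to0$, and $\int_\tau^{2\tau}\Theta^2\,dt/t\le2\eta(\tau)$. Together with \eqref{eq:osc}, this gives
\begin{equation}\label{eq:dyadic}
 \sup_{\tau\le t\le2\tau}\|u(t)-u(\tau)\|\le C\eta(\tau)^{1/2},\qquad\Theta(\hat\tau)\le C\eta(\tau)^{1/2}
\end{equation}
for some $\hat\tau\in[\tau,2\tau]$.

Let $y_*\in Y$ and $u(\tau_n)\to W_{y_*}$. By \eqref{eq:dyadic}, $y(\hat\tau_n)\to y_*$ and $\Theta(\hat\tau_n)\to0$. Then \eqref{eq:LG} yields
\[
 \nabla G(y_*)=0,\qquad G(y_*)=\cL_\infty .
\]
This proves \eqref{eq:select}.

We now apply the argument of {\L}ojasiewicz \cite{Loj} on dyadic time intervals. Suppose that, for some $y_*\in Y$ and $\vartheta\in(1,2]$,
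\begin{equation}\label{eq:loj}
 |G(y)-G(y_*)|\le C|\nabla G(y)|^\vartheta\qquad\text{for $y$ near $y_*$}.
\end{equation}
We claim that $Y=\{y_*\}$. Take $\tau$ large with $u(\tau)$ close to $W_{y_*}$, and put
\[
 \ell_i:=\cL(2^i\tau)-\cL_\infty>0,\qquad\eta_i:=\ell_i-\ell_{i+1}=\eta(2^i\tau).
\]
Suppose that $u(2^i\tau)$ lies in a sufficiently small fixed $L^2$ neighborhood of $W_{y_*}$. By \eqref{eq:dyadic}, \eqref{eq:loj} applies to $y(t)$ for $2^i\tau\le t\le2^{i+1}\tau$. Using \eqref{eq:LG} at the time given by \eqref{eq:dyadic}, we find $\ell_{i+1}\le C\eta_i^{\vartheta/2}$, and hence $\ell_i\le C\eta_i^{\vartheta/2}$. By concavity,
\[
 \|u(2^{i+1}\tau)-u(2^i\tau)\|\le C\eta_i^{1/2}\le C\eta_i\ell_i^{-1/\vartheta}\le C\bigl(\ell_i^{1-1/\vartheta}-\ell_{i+1}^{1-1/\vartheta}\bigr).
\]
Since $\ell_0$ is small, induction shows that $u(2^i\tau)$ stays in the neighborhood for all $i$. It also shows that $\|u(t)-u(\tau)\|\le C\ell_0^{1-1/\vartheta}$ for all $t\ge\tau$. Taking $\tau=\tau_n\to\infty$ proves the claim.

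If $f$ is real analytic on $(0,1)$, then $W$ is real analytic by elliptic regularity. So is $G$, because $u_0$ has compact support. Then \eqref{eq:loj} is the {\L}ojasiewicz gradient inequality \cite{Loj}. If $N=1$ and $Y$ is not a point, then $Y$ is an interval on which $G$ is constant. In that case \eqref{eq:loj} holds trivially at its interior points, and the claim gives a contradiction.
\end{proof}

\begin{remark}
The proof also gives the order of the distance to the ground states. For each $\eps>0$, the set of large times with $\Theta>\eps$ has finite measure with respect to $dt/t$. If $\eps$ is small, then outside this set $\|\Delta u+f(u)\|$ is comparable to $t^{-\alpha}$. This follows from \eqref{eq:g}, \eqref{eq:Mm} and the fact that $u_0\notin\omega(u)$. By Lemma~\ref{lem:nondeg}, for such times
\[
 C^{-1}t^{-\alpha}\le\inf_{y\in\R^N}\|u(t)-W_y\|_{H^2}\le Ct^{-\alpha}.
\]
\end{remark}

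\begin{proof}[Proof of Corollary~\ref{cor:cubic}]
After rescaling $u$ and $x$, the stationary equation becomes
\[
 \Delta v-v^3+v^2-\frac a{(1+a)^2}\,v=0,\qquad0<\frac a{(1+a)^2}<\frac29 .
\]
For $N\ge2$, its positive decaying solution is unique up to translation and nondegenerate \cite[Theorem 2]{LRN}. For $N=1$ this is elementary. The first assertion thus follows from Theorem~\ref{thm:select}.

Let $N=1$. Since $(W')^2=-2F(W)$, we have
\[
 (\log W)''=\frac{2F(W)-Wf(W)}{W^2}=\frac W2\Bigl(W-\frac23(1+a)\Bigr).
\]
The maximum of $W$ is the smaller root of $w^2-\frac43(1+a)w+2a=0$, so it is less than $\frac23(1+a)$. Hence $W$ is strictly log-concave. Let $u_0$ be nondecreasing on $(-\infty,x_0]$ and nonincreasing on $[x_0,\infty)$. Integration by parts shows that \eqref{eq:select} is equivalent to
\[
 \int_\R\frac{W(x-y)}{W(x_0-y)}\,du_0(x)=0 .
\]
The quotient is strictly decreasing in $y$ for $x<x_0$, where $du_0\ge0$. It is strictly increasing in $y$ for $x>x_0$, where $du_0\le0$. So the integral is strictly decreasing in $y$, and $G$ has at most one critical point. Since $G$ attains its minimum, this point is the minimizer.
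\end{proof}

\section{Concluding remarks}\label{sec:dis}

For compactly supported data, the time-fractional bistable equation has the same three regimes as the classical one, and they are separated by a sharp threshold. In the spreading regime, the asymptotic traveling wave of \cite{KI} gives the speed and the profile, and its linearization gives the logarithmic delay. In the threshold regime, the initial datum keeps acting on the solution and fixes the position of the limit through \eqref{eq:select}.

Several questions remain. For $N\ge2$ and a general $f$ satisfying \eqref{ass:F}, ground states may be degenerate. Theorem~\ref{thm:threshold} covers this case, but we do not know whether \eqref{eq:select} persists. When \eqref{eq:select} has several solutions, we do not determine which one is chosen, and the choice may depend on $\alpha$. We have also not determined the rate at which the center $y(t)$ converges. Finally, our arguments use $f'(0)<0$ throughout, so ignition nonlinearities require a different approach.

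\end{document}
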